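\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\begin{document}

\title{Magnetic modular forms without a lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pa\c sol and Zudilin used the Shimura--Borcherds lift to prove that the $n$th Fourier coefficients of $\Delta/E_4^2$ and $E_4\Delta/E_6^2$ are divisible by $n$, and that of $E_6\Delta/E_4^3$ by $n^2$.
We give a short elementary proof of these results.
In weight~4, the anti-derivatives are explicit power series in $1/j$ with integer coefficients.
Weight~6 is reduced to weight~4 by squaring modular forms of weight~$-2$.
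\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Eisenstein series
$$
E_4(\tau)=1+240\sum_{n\ge1}\sigma_3(n)q^n,
\qquad
E_6(\tau)=1-504\sum_{n\ge1}\sigma_5(n)q^n,
$$
where $q=e^{2\pi i\tau}$ and $\Im\tau>0$, together with
$$
\Delta=\frac{E_4^3-E_6^2}{1728}=q\prod_{n\ge1}(1-q^n)^{24}
\quad\text{and}\quad
j=\frac{E_4^3}{\Delta},
$$
provide a large supply of meromorphic modular forms with integer Fourier coefficients.
The derivation $\delta=q\,\d/\d q$ preserves this integrality; a familiar example is
\begin{equation}
\delta j=-j\,\frac{E_6}{E_4}.
\label{dj}
\end{equation}
Its formal inverse $\delta^{-1}\colon q^r\mapsto q^r/r$, defined for $r>0$, usually destroys it.
A modular form $F\in q\Z[[q]]$ is called \emph{magnetic} when $\delta^{-1}F$ stays in $q\Z[[q]]$, and \emph{doubly magnetic} when $\delta^{-2}F$ does too.

The name goes back to an example found by Broadhurst and Zudilin \cite{BZ19} in a problem about the Hall effect.
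Li and Neururer \cite{LN19} proved the divisibility conjectured there, and showed that $64\Delta/E_4^2$ is magnetic.
Pa\c sol and Zudilin then obtained the following results \cite[Theorems 1 and~2]{PZ22}.
The purpose of this note is to prove them by simpler means.

\begin{theorem}
\label{th1}
For the weight $4$ forms $F_{4a}=\Delta/E_4^2$ and $F_{4b}=E_4\Delta/E_6^2$, both $\delta^{-1}F_{4a}$ and $\delta^{-1}F_{4b}$ belong to $q\Z[[q]]$.
\end{theorem}

\begin{theorem}
\label{th2}
For the weight $6$ form $F_6=E_6\Delta/E_4^3$, both $\delta^{-1}F_6$ and $\delta^{-2}F_6$ belong to $q\Z[[q]]$.
\end{theorem}

The proof in \cite{PZ22} identifies the three forms as images of half-integral weight forms under Borcherds' extension \cite{Bo98} of the Shimura lift.
It then studies iterated Hecke operators on an integral basis of the plus space, with additional case-by-case work at the primes 2 and~3.
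Lifts from half-integral weight also underlie the more general divisibility theorems of L\"obrich and Schwagenscheidt \cite{LS21} and Zhang \cite{Zh25}.
Allen, Long and Saad \cite{ALS25} and Bordignon \cite{Bor26} approach such congruences through $p$-adic cohomology.

The closest work to ours is that of Shvets \cite{Sh26} on three forms of level~2.
For the one of weight~4, he expands the anti-derivative in a Hauptmodul by means of a hypergeometric identity, and checks integrality term by term.
Section~\ref{wt4} applies the same idea in level~1, where the required divisibility is a known property of generalised Catalan numbers.
For his two forms of weight~6, Shvets uses a theta lift and a separate 2-adic argument.

The step that we have not met in the literature is the passage from weight~4 to weight~6 in Section~\ref{squares}.
It gives a recursion with integer coefficients for the Fourier coefficients of $\delta^{-2}F_6$, whose inhomogeneous terms come from \emph{squares} of coefficients in weight~4.
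No lift, Hecke operator or half-integral weight form occurs in the proof.
Apart from basic facts about modular forms of level~1, we use only the classical hypergeometric expansion of $E_4^{1/2}$ and Bol's identity; both are stated where they are needed.

\section{Weight 4 and Catalan numbers}
\label{wt4}

Put $t=1/j\in q+q^2\Z[[q]]$ and $q^{1/2}=e^{\pi i\tau}$.
Roots of $q$-series are always taken with leading coefficient~1.
The Fricke--Klein identity $E_4^{1/4}={}_2F_1\bigl(\frac1{12},\frac5{12};1;1728t\bigr)$, valid near $q=0$ (see \cite[Sect.~5.4]{Za08}), becomes after squaring by Clausen's formula \cite[Sect.~10.1]{Ba35}
\begin{equation}
E_4^{1/2}={}_3F_2\bigl(\tfrac16,\tfrac12,\tfrac56;1,1;1728t\bigr)=\sum_{k\ge0}A_kt^k,
\qquad
A_k=\binom{6k}{3k}\binom{3k}{k}\binom{2k}{k}.
\label{hyp}
\end{equation}

\begin{lemma}
\label{lem-bin}
For all integers $k,l\ge0$, the numbers
$$
\frac{A_k}{2k+1}
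\quad\text{and}\quad
A_{k,l}=\frac{A_k}{k+l+1}\binom{2l}{l}
$$
are integers.
\end{lemma}

\begin{proof}
The first claim follows from $\frac1{2k+1}\binom{3k}{k}=\binom{3k}{k}-2\binom{3k}{k-1}$.
By the same identity, the second reduces to the integrality of
$$
B(k,l)=\frac{2k+1}{k+l+1}\binom{2k}{k}\binom{2l}{l}.
$$
This is known (see Gessel \cite{Ge92}), and follows by induction on~$k$.
Indeed, $B(0,l)=\binom{2l}{l}-\binom{2l}{l+1}$ is the $l$th Catalan number, and for $k\ge1$
\begin{align*}
B(k,l)-B(k-1,l+1)
&=\frac1{k+l+1}\biggl(2k+1-\frac{k(2l+1)}{l+1}\biggr)\binom{2k}{k}\binom{2l}{l}
\\
&=\binom{2k}{k}B(0,l).
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
We have $1-1728t=E_6^2/E_4^3$, and $\delta t=tE_6/E_4$ by \eqref{dj}. Hence
$$
F_{4a}=\frac{E_4^{1/2}\,\delta t}{(1-1728t)^{1/2}},
\qquad
F_{4b}=\frac{E_4^{1/2}\,\delta t}{(1-1728t)^{3/2}}.
$$
Insert \eqref{hyp} and the binomial expansions
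$$
(1-4x)^{-1/2}=\sum_{l\ge0}\binom{2l}{l}x^l,
\qquad
(1-4x)^{-3/2}=\sum_{l\ge0}(2l+1)\binom{2l}{l}x^l
$$
with $x=432t$, and integrate with respect to~$t$:
$$
\delta^{-1}F_{4a}=\sum_{k,l\ge0}432^lA_{k,l}\,t^{k+l+1},
\qquad
\delta^{-1}F_{4b}=\sum_{k,l\ge0}(2l+1)\,432^lA_{k,l}\,t^{k+l+1}.
$$
By Lemma~\ref{lem-bin}, both series lie in $t\Z[[t]]\subseteq q\Z[[q]]$.
\end{proof}

For Theorem~\ref{th2} we need a third form of weight~4, namely
$$
F_{4c}=\frac{E_6\Delta^{1/2}}{E_4^2}\in q^{1/2}\Z[[q]].
$$
Define integers $b(n)$, for $n\ge1$, by
$$
F_{4c}=\sum_{n\ \text{odd}}b(n)q^{n/2},
\qquad
F_{4a}=\sum_{n\ \text{even}}b(n)q^{n/2}.
$$

\begin{lemma}
\label{lem-b}
We have $n\mid b(n)$ for $n$ odd, and $n\mid2b(n)$ for $n$ even.
\end{lemma}

\begin{proof}
The even case is Theorem~\ref{th1}.
For the odd case, integrate $F_{4c}=E_4^{1/2}t^{-1/2}\,\delta t$ and divide by~2:
$$
\sum_{n\ \text{odd}}\frac{b(n)}{n}\,q^{n/2}=t^{1/2}\sum_{k\ge0}\frac{A_k}{2k+1}\,t^k.
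$$
The sum on the right is in $\Z[[q]]$ by Lemma~\ref{lem-bin}.
Also $t^{1/2}=\Delta^{1/2}E_4^{-3/2}$ is in $q^{1/2}\Z[[q]]$, because $E_4^{1/2}\in1+q\Z[[q]]$ by \eqref{hyp}.
\end{proof}

\section{Weakly holomorphic modular forms of weight \texorpdfstring{$-2$}{-2}}
\label{wt-2}

We write $\CT(f)$ for the constant term of a Laurent series $f$ in~$q^{1/2}$.
The basis introduced below, and the technique of extracting information from constant terms of products, are standard; see \cite{AKN97,DJ08}.

The function $\Delta^{1/2}=q^{1/2}\prod_{n\ge1}(1-q^n)^{12}$ is holomorphic and has no zeros in the upper half-plane.
Since its square is $\Delta$, it transforms in weight~6 with a character $\chi\colon\SL_2(\Z)\to\{\pm1\}$.
Set
$$
h_1=\frac{E_4}{\Delta^{1/2}}=q^{-1/2}+252q^{1/2}+\dotsb,
\qquad
h_2=\frac{E_4E_6}{\Delta}=q^{-1}-240-\dotsb.
$$
Given $n\ge1$, let $e\in\{1,2\}$ have the same parity as~$n$.
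For each $r\ge0$, the product $h_ej^r$ lies in $q^{-e/2-r}(1+q\Z[[q]])$.
Eliminating negative powers of $q$ one at a time, we find a polynomial $P_n\in\Z[X]$ such that
\begin{equation}
h_n:=h_eP_n(j)=q^{-n/2}+\sum_{\substack{m\ge0\\m\equiv n\bmod2}}c_n(m)q^{m/2},
\qquad c_n(m)\in\Z.
\label{hn}
\end{equation}
Here $P_1=P_2=1$.
The form $h_n$ is weakly holomorphic, of weight $-2$ and character~$\chi^n$.

\begin{lemma}
\label{lem-c}
For $n\ge1$ and $m\ge0$ of the same parity, the number
$$
\lambda_n(m)=\frac{c_n(m)}2\Bigl(1-\frac mn\Bigr)^2
$$
is an integer.
\end{lemma}

\begin{proof}
Bol's identity \cite{Bol49} states that $\delta^3(f|_{-2}\gamma)=(\delta^3f)|_4\gamma$ for every $\gamma\in\SL_2(\mathbb R)$ and every holomorphic $f$ on the upper half-plane.
So for $m\ge1$ the product $h_m\,\delta^3h_n$ is a weakly holomorphic form of weight~2 on $\SL_2(\Z)$, with character $\chi^{m+n}=1$.
Its constant term is the residue of a differential on the compact modular curve whose only pole is at the cusp, and therefore vanishes:
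\begin{equation}
0=8\CT(h_m\,\delta^3h_n)=m^3c_n(m)-n^3c_m(n).
\label{sym}
\end{equation}
Write $m/n=\mu/\nu$ in lowest terms, with $\nu=1$ if $m=0$.
By \eqref{sym} we have $\nu^3\mid c_n(m)$, so
$$
2\lambda_n(m)=\frac{c_n(m)}{\nu^3}\cdot\nu\cdot(\nu-\mu)^2
$$
is a product of three integers.
One of the last two is even unless $\nu$ is odd and $\mu$ is even.
We show that in this remaining case $c_n(m)$ is even, which makes the first factor even.

Put $u=\Delta^{-1/2}$ and reduce modulo~2.
As $E_4\equiv E_6\equiv1$, we have $h_1\equiv u$ and $h_2\equiv j\equiv u^2$, so every $h_n$ reduces to an element of $u\F_2[u]$.
An element of $u\F_2[u]$ is determined by its terms with negative powers of $q$, since a non-zero one has a pole at $q=0$.
Writing $n=2^sn'$ with $n'$ odd, we deduce that
$$
h_n(\tau)\equiv h_{n'}(\tau)^{2^s}\equiv h_{n'}(2^s\tau)\pmod2.
$$
Thus $c_n(m)$ can be odd only when $m$ is an odd multiple of $2^s$, that is, when $\mu$ and $\nu$ are both odd.
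\end{proof}

\begin{remark}
The symmetry \eqref{sym} is well known.
A generating-function version, for genus zero groups and real characters, is given by Au \cite[Theorem~2.6]{Au26}.
\end{remark}

\section{Squares and the second anti-derivative}
\label{squares}

The form $h_n$ pairs with forms of weight~4, while its square pairs with forms of weight~6.
Both pairings turn out to be expressed through the single number $P_n(0)$.

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
We have $\CT(E_6/E_4)=1$, while for $r\ge1$ the series $j^rE_6/E_4=-\delta(j^r)/r$ has no constant term. Therefore
\begin{equation}
\CT\biggl(P(j)\,\frac{E_6}{E_4}\biggr)=P(0)
\quad\text{for every polynomial $P$}.
\label{ct}
\end{equation}
Directly from the definitions,
\begin{equation}
F_{4c}h_1=F_{4a}h_2=F_6h_1^2=\frac{E_6}{E_4},
\qquad
F_6h_2^2=(j-1728)\,\frac{E_6}{E_4}.
\label{prod}
\end{equation}
Since $h_n=q^{-n/2}+O(1)$, the coefficient $b(n)$ equals $\CT(F_{4c}h_n)$ for $n$ odd and $\CT(F_{4a}h_n)$ for $n$ even.
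In both cases \eqref{ct} and \eqref{prod} give $b(n)=P_n(0)$.
Applied to $h_n^2=h_e^2P_n(j)^2$, they give
$$
\CT(F_6h_n^2)=\begin{cases}
b(n)^2 &\text{for $n$ odd},\\
-1728\,b(n)^2 &\text{for $n$ even}.
\end{cases}
$$

We now compute this constant term from the $q$-expansions.
Write $\delta^{-2}F_6=\sum_{n\ge1}\alpha(n)q^n$, so that $F_6=\sum_{n\ge1}n^2\alpha(n)q^n$.
By \eqref{hn},
$$
h_n^2=q^{-n}+2\sum_{\substack{0\le m<n\\m\equiv n\bmod2}}c_n(m)q^{-(n-m)/2}+O(1).
$$
Multiply by $F_6$, take the constant term and divide by $n^2$. The result is
\begin{equation}
\alpha(n)+\sum_{\substack{0\le m<n\\m\equiv n\bmod2}}\lambda_n(m)\,\alpha\Bigl(\frac{n-m}2\Bigr)
=\begin{cases}
\bigl(b(n)/n\bigr)^2 &\text{for $n$ odd},\\[2pt]
-432\,\bigl(2b(n)/n\bigr)^2 &\text{for $n$ even}.
\end{cases}
\label{rec}
\end{equation}
The right-hand side is an integer by Lemma~\ref{lem-b}, and the $\lambda_n(m)$ are integers by Lemma~\ref{lem-c}.
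The sum involves only values $\alpha(r)$ with $1\le r\le n/2$, and is empty for $n=1$.
By induction, $\alpha(n)\in\Z$ for all $n\ge1$.
Hence $\delta^{-2}F_6$ lies in $q\Z[[q]]$, and so does its derivative $\delta^{-1}F_6$.
\end{proof}

\begin{remark}
As an illustration, $b(1)=b(2)=1$, $b(3)=-996$ and $b(4)=-504$.
Recursion \eqref{rec} starts with $\alpha(1)=1$ and continues
\begin{align*}
\alpha(2)-120\,\alpha(1)&=-432,\\
\alpha(3)+30780\,\alpha(1)&=332^2,\\
\alpha(4)-1080\,\alpha(2)-8529280\,\alpha(1)&=-432\cdot252^2.
\end{align*}
This gives $\delta^{-2}F_6=q-312q^2+79444q^3-19241408q^4+\dotsb$, in agreement with
$$
F_6=q-1248q^2+714996q^3-307862528q^4+\dotsb.
$$
\end{remark}

\section{Concluding remarks}

The results on magnetic quasi-modular forms in \cite[Sect.~2]{PZ22} are deduced there from Theorems~\ref{th1} and~\ref{th2} using only Ramanujan's differential equations.
They too are now independent of the Shimura--Borcherds lift.

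Our argument takes advantage of the position of the poles: $j=0$ and $j=1728$ are singular points of the hypergeometric equation behind~\eqref{hyp}.
We make no claim about magnetic forms with poles at other CM points, for which we refer to \cite{LS21,Zh25}.
It would be interesting to know whether products of negative weight forms lead to recursions like \eqref{rec} for those examples, or in higher weights.

\end{document}
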